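\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Zk}{{\mathcal Z}}
\newcommand{\Nktil}{\widetilde{\mathcal N}}
\newcommand{\Diag}{{\rm Diag}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Connectedness locus for pairs of affine maps: short proofs]
{Cusps and components of the connectedness locus \\ [1.2ex]
for pairs of affine maps: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Solomyak
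on the connectedness locus $\Nk$ for pairs of diagonal affine maps of the
plane. The first says that $\Nk$ has cusps of zero angle; we obtain it with
better constants. The second says that a large part of $\Nk$ is locally
connected and contains no whole component. In this last assertion,
connections through the diagonal have to be allowed: an explicit example
shows that it is false otherwise.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

We begin with notation and a short account of what is known. Let $T$ be the
diagonal matrix with distinct entries $\gam,\lam\in(-1,1)$, and let $E$ be
the nonempty compact subset of $\R^2$ with $E=TE\cup(TE+(1,1))$. Put
$$
\Bk=\Bigl\{1+\sum_{n=1}^\infty a_nx^n:\ a_n\in\{-1,0,1\}\Bigr\}.
$$
The set $E$ is connected exactly when $\gam$ and $\lam$ are zeros of one
function in $\Bk$, see \cite{SS}. For this reason
$$
\Nk=\{(\gam,\lam)\in(-1,1)^2:\ f(\gam)=f(\lam)=0\ \mbox{for some}\ f\in\Bk\}
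$$
is called the {\em connectedness locus}. We will work only with this
description by power series. Write $\Diag(F)=\{(\lam,\lam):\lam\in F\}$. The
locus contains the segment $\Diag([\half,1))$, as well as the ``trivial part''
$\Nk_t=\{(\gam,\lam)\in(-1,1)^2:\ |\gam\lam|\ge\half\}$.

The complex counterpart of $\Nk$ is the set $\Mk$ of zeros of functions from
$\Bk$ in the unit disk, introduced by Barnsley and Harrington \cite{BH}.
Bousch \cite{Bou} proved that $\Mk$ is connected and locally connected; see
also Odlyzko and Poonen \cite{OP} and Bandt \cite{Ban}. The study of $\Nk$
was begun by Shmerkin and Solomyak \cite{SS,Sol}. More recently, Rosler
\cite{Ros} showed that, off the diagonal and apart from possible isolated
points, $\Nk$ is the closure of its interior. Espigul\'e \cite{Esp} showed
that the closure of $\Nk\setminus\Diag(\R)$ meets the diagonal in a set with
infinitely many components.

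Our subject is the two main theorems of \cite{Sol}, for which we know of no
proofs besides the original ones. The theorem on cusps is proved there by
constructing and locating the zeros of a perturbed power series, with the
help of second derivative estimates. Here we start from a point of $\Nk$, so
that the zeros are given, and simply evaluate the unperturbed series at them.

The theorem on connectedness is proved in \cite{Sol} by mapping all of $\Bk$
to a quotient of a planar region. Continuity of this map is checked in six
cases, using a lower bound for products of four zeros, and then Bousch's
theorem on recursive connectedness is applied. We follow the zeros only
locally, where they are simple. This removes the quotient space, the cases
and the bound on products. From Bousch's work we need one observation, which
is proved in Lemma~\ref{lem-mixed}.

\section{Statement of results}

Let $\Nk_+=\{(\gam,\lam)\in\Nk:\ 0<\gam<\lam<1\}$. For $z=(\gam,\lam)$ we say
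that $f$ {\em vanishes at} $z$ if $f(\gam)=f(\lam)=0$, and we denote by
$\Bk(z)$ the set of all such $f\in\Bk$. The open disk of radius $\delta$
about $z$ is $B_\delta(z)$. The $(*)$-{\em functions} of \cite{Sol95} that
belong to $\Bk$ are
\begin{equation}\label{eq-star}
h(x)=1-x-\ldots-x^{k-1}+ax^k+\frac{x^{k+1}}{1-x},
\qquad k\ge1,\quad a\in\{-1,0,1\}.
\end{equation}
The first result is \cite[Theorem 2.3]{Sol}, with a wider range of constants.

\begin{theorem}\label{th-cusp}
Let $z_0=(\gam_0,\lam_0)$, where $\half<\gam_0<\lam_0<1$. Assume that
$\Bk(z_0)=\{h\}$, that all but finitely many coefficients of $h$ equal $+1$,
and that $h'(\gam_0)<0<h'(\lam_0)$. Put
$$
\alpha=\frac{\log\lam_0}{\log\gam_0}\in(0,1),\qquad
\kappa=\frac{|h'(\gam_0)|^\alpha}{h'(\lam_0)}\,.
$$
Whenever $0<C_1<\kappa$ and $C_2>2\kappa/(1-\lam_0)$, there is $\delta>0$
such that every point $(\gam,\lam)\ne z_0$ of $\Nk_+\cap B_\delta(z_0)$
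satisfies $\gam<\gam_0$ and
\begin{equation}\label{eq-cusp}
C_1(\gam_0-\gam)^\alpha<\lam-\lam_0<C_2(\gam_0-\gam)^\alpha .
\end{equation}
Thus $\Nk_+$ has a corner of zero angle at $z_0$. The assumptions hold
whenever $\gam_0$ and $\lam_0$ are zeros of a $(*)$-function
{\rm(\ref{eq-star})}.
\end{theorem}

\noindent{\bf Remarks.} 1. The constants given in \cite{Sol} are
$$
C_1=\frac23\Bigl(\frac{1-\gam_0}{2}\Bigr)^{\alpha}\kappa,\qquad
C_2=\Bigl(\frac32\Bigr)^{\alpha}\frac{2\kappa}{1-\lam_0}\,,
$$
and both lie in the permitted range.

2. If $k\ge5$, or if $k=4$ and $a\le0$, then (\ref{eq-star}) satisfies
$h(\frac23)\le-\frac1{81}$, whereas $h$ is positive at $\half$ and near $1$.
So the theorem yields infinitely many cusps.

\medskip

We turn to connectedness. Let $\Nktil_+$ be the set of
$z=(\gam,\lam)\in\Nk_+$ such that some $f\in\Bk(z)$ has at least three zeros
in $(0,\lam]$, counted with multiplicity.

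\begin{theorem}\label{th-conn}
{\bf (a)} The set $\Nk_+\setminus(\Nktil_+\cup\Nk_t)$ is locally connected.

{\bf (b)} Every component of $\Nk_+$ meets $\Nktil_+\cup\Nk_t$ or has a limit
point in $\Diag([\half,1))$. Consequently, every component of
$\Nk_+\cup\Diag([\half,1))$ meets $\Nktil_+\cup\Nk_t$.
\end{theorem}

This is \cite[Theorem 2.4]{Sol}, with one correction. The statement printed
there claims that every component of $\Nk_+$ itself meets
$\Nktil_+\cup\Nk_t$. Its proof, however, collapses the diagonal to a point
together with the rest of the boundary, so it does not exclude components
attached only to the diagonal. Such components exist.

\begin{prop}\label{prop-island}
Some component of $\Nk_+$ is disjoint from $\Nktil_+\cup\Nk_t$.
\end{prop}

Hence the diagonal cannot be omitted from (b). The corrected form suffices
for the conclusion drawn in \cite{Sol} about components of $\Nk$, and the
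conjecture made there, that $\Nk$ is connected, is not affected.
Proposition~\ref{prop-island} is verified in the Appendix; the proofs of the
two theorems do not use it.

\section{Proofs}

With coefficientwise convergence, $\Bk$ is a compact metrizable space.
Convergence in $\Bk$ implies locally uniform convergence in the unit disk,
together with derivatives. In particular:
\begin{equation}\label{eq-comp}
\mbox{if $z_n\to z\in(0,1)^2$ and $f_n\in\Bk(z_n)$, then all limit points of
$(f_n)$ lie in $\Bk(z)$.}
\end{equation}

\medskip

\noindent{\em Proof of Theorem~\ref{th-cusp}.}
Let $z=(\gam,\lam)$ run through a sequence in $\Nk_+\setminus\{z_0\}$ tending
to $z_0$, and choose $f\in\Bk(z)$ for each term. It is enough to show that
$\gam<\gam_0$ and (\ref{eq-cusp}) hold eventually. We write $A\sim B$ for
$A/B\to1$.

By (\ref{eq-comp}) we have $f\to h$, and eventually $f\ne h$, because the
zeros of $h$ are isolated. So $h-f=x^NR(x)$ with $R(0)\ne0$ and $N\to\infty$.
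Since the coefficients of $h$ end in $+1$'s, those of $R$ lie in $\{0,1,2\}$
once $N$ is large. Therefore
\begin{equation}\label{eq-R}
1\le R(\gam)^\alpha\le R(\gam)\le R(\lam)\le\frac{2}{1-\lam}\,.
\end{equation}
Now evaluate $h-f$ at the two zeros of $f$:
\begin{equation}\label{eq-eval}
\gam^NR(\gam)=h(\gam)\sim|h'(\gam_0)|(\gam_0-\gam),\qquad
\lam^NR(\lam)=h(\lam)\sim h'(\lam_0)(\lam-\lam_0).
\end{equation}
This shows that $\gam_0-\gam$ and $\lam-\lam_0$ are eventually positive, and
exponentially small in $N$. Hence $\gam^N\sim\gam_0^N$ and
$\lam^N\sim\lam_0^N=(\gam_0^N)^\alpha$. Dividing the second relation in
(\ref{eq-eval}) by the $\alpha$-th power of the first, we get
$$
\frac{\lam-\lam_0}{(\gam_0-\gam)^\alpha}\sim
\kappa\,\frac{R(\lam)}{R(\gam)^\alpha}\,.
$$
By (\ref{eq-R}) the last fraction lies between $1$ and $2/(1-\lam)$, and
(\ref{eq-cusp}) follows.

For the final assertion we use the comparison of signs that underlies the
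$(*)$-functions in \cite{Sol95,Sol}. Let $h$ be given by (\ref{eq-star}), and
let $f,h\in\Bk(z_0)$. The coefficients of $f-h$ are $\ge0$ before $x^k$ and
$\le0$ after it, so every term of the series $(f-h)/x^k$ is nonincreasing on
$(0,1)$. The sum has two zeros, so all its terms are constant, and $f=h$.
Likewise, $h'/x^{k-1}$ is strictly increasing on $(0,1)$, term by term. It
vanishes in $(\gam_0,\lam_0)$ by Rolle's theorem, whence
$h'(\gam_0)<0<h'(\lam_0)$. \qed

\medskip

A {\em cylinder of order} $n$ is a subset of $\Bk$ obtained by fixing the
coefficients up to $x^n$. Cylinders are open and closed, and they form a base
of the topology. For $A\subset\Nk_+$ put $\Bk(A)=\bigcup_{z\in A}\Bk(z)$. The
next lemma is a form of Bousch's argument \cite{Bou}; the three functions in
its proof are also those used in \cite{Ban,Sol}.

\begin{lemma}\label{lem-mixed}
A cylinder that meets both $\Bk(A)$ and its complement contains a boundary
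point of $\Bk(A)$.
\end{lemma}

\noindent{\em Proof.} Call such a cylinder {\em mixed}. A cylinder of order
$n$ contains a polynomial $p$ of degree at most $n$, and its three
subcylinders of order $n+1$ contain, respectively, the functions
$$
\frac{p(x)}{1-ax^{n+1}}\,,\qquad a=-1,0,1.
$$
These have the same zeros in $(0,1)$, so all or none of them belong to
$\Bk(A)$. Hence a mixed cylinder has a mixed subcylinder of the next order.
The resulting nested sequence shrinks to a boundary point of $\Bk(A)$. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{th-conn}.}
Put $\Zk=\Nk_+\setminus(\Nktil_+\cup\Nk_t)$. All zeros in $(0,1)$ of
functions from $\Bk$ are at least $\half$. By (\ref{eq-comp}) and Hurwitz's
theorem, $\Nktil_+$ is closed in $\Nk_+$, so $\Zk$ is open in $\Nk_+$.

\smallskip

{\sc Claim.} {\em Let $z=(\gam,\lam)\in\Zk$, $f\in\Bk(z)$ and $\eps>0$. There
are a cylinder $V_f\ni f$ and a neighborhood $Q_f\subset B_\eps(z)$ of $z$
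such that each $g\in V_f$ vanishes at exactly one point $\zeta_f(g)$ of
$Q_f$, and $\zeta_f(V_f)$ is a connected subset of $\Nk_+$.}

\smallskip

Since $z\notin\Nktil_+$, the zeros $\gam$ and $\lam$ of $f$ are simple. Take
$Q_f=I\times J$, where $I$ and $J$ are short disjoint closed intervals,
centered at $\gam$ and $\lam$, on which $f'\ne0$. If $V_f$ is small enough,
then every $g\in V_f$ is strictly monotone and changes sign on each of $I$
and $J$. This defines $\zeta_f:V_f\to Q_f\cap\Nk_+$, which is continuous
because its graph is closed and $Q_f$ is compact. If $A$ is open and closed
in $\zeta_f(V_f)$, then $V_f\cap\Bk(A)=\zeta_f^{-1}(A)$ is open and closed,
so $V_f$ contains no boundary point of $\Bk(A)$. By Lemma~\ref{lem-mixed},
$A$ is empty or is all of $\zeta_f(V_f)$. This proves the claim.

\smallskip

(a) Let $z\in\Zk$, and take $\eps$ so small that
$\Nk_+\cap B_\eps(z)\subset\Zk$. The set
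$$
W=\bigcup_{f\in\Bk(z)}\zeta_f(V_f)\subset\Zk\cap B_\eps(z)
$$
is connected, being a union of connected sets that contain $z$. It is also a
neighborhood of $z$ in $\Nk_+$. Indeed, let $z_n\to z$ and $f_n\in\Bk(z_n)$.
By (\ref{eq-comp}), along a subsequence $f_n\to f\in\Bk(z)$. Then eventually
$f_n\in V_f$ and $z_n\in Q_f$, so that $z_n=\zeta_f(f_n)\in W$. Thus every
point of $\Zk$ has arbitrarily small connected neighborhoods, which means
that $\Zk$ is locally connected.

\smallskip

(b) Suppose that a component $C$ of $\Nk_+$ lies in $\Zk$ and has no limit
point in $\Diag([\half,1))$. For $f\in\Bk(C)$ the claim gives
$\zeta_f(V_f)\subset C$, so $V_f\subset\Bk(C)$. Hence $\Bk(C)$ is open.

Fix $f\in\Bk(C)$. It has two zeros in $(0,1)$, so it is not
$1-x-x^2-\ldots$, and we can write
$$
f(x)=1-x-\ldots-x^k+ax^{k+1}+\ldots,\qquad k\ge0,\quad a\in\{0,1\}.
$$
The cylinder $V$ of order $k+1$ containing $f$ also contains
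$(1-x-\ldots-x^k)/(1-ax^{k+1})$. This function has at most one zero in
$(0,1)$, so it is not in $\Bk(C)$. By Lemma~\ref{lem-mixed}, $V$ contains a
boundary point $g$ of $\Bk(C)$.

Write $g=\lim g_n$ with $g_n\in\Bk(z_n)$ and $z_n\in C$. We may assume that
$z_n\to(\gam,\lam)$, where $\half\le\gam\le\lam$ and $\gam\lam\le\half$. Then
$\gam<1$ and $g(\gam)=0$. Since $g$ has the coefficient $a\ne-1$, we get
$\gam>\half$, and hence $\lam<1$. By assumption $\gam\ne\lam$. Now
(\ref{eq-comp}) shows that $g$ vanishes at $(\gam,\lam)$. This point
therefore lies in $\Nk_+$, and in fact in $C$, as components are closed. So
the open set $\Bk(C)$ contains its boundary point $g$, a contradiction.

The last sentence of (b) follows because the segment $\Diag([\half,1))$ is
connected and meets $\Nk_t$. \qed

\section{Appendix: a component attached only to the diagonal}

Here we prove Proposition~\ref{prop-island}. The method is to exclude the
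possible first disagreements between two series with the same zeros. It is
close to the search of Bandt \cite{Ban}, as adapted to double zeros in
\cite{SS}, and to the comparison by which Espigul\'e \cite{Esp} separates
components of sets of nonreal roots. Consider the function in $\Bk$ given by
\begin{multline*}
H(x)=\frac{1-2x^{34}}{1-x}-2(x+x^2+x^3)\\
-x^5-x^8-x^{11}-x^{15}-x^{19}-x^{22}+x^{36}+x^{40}+x^{45}.
\end{multline*}
Up to $x^{29}$ it agrees with the example in \cite[Section 3]{SS}. Let $V$ be
the cylinder of order $45$ containing $H$. All later coefficients of $H$ are
$-1$, so $g\ge H$ on $(0,1)$ for every $g\in V$.

Put $J=[.66845,\,.6685]$ and $x_0=.668478$. Direct evaluation gives
$$
H(x_0)=-1.360\ldots\cdot10^{-9},\qquad H'(x_0)=1.75\ldots\cdot10^{-5},\qquad
H''(x_0)=27.3\ldots
$$
On $J$ we have $|H'''|\le6(1-x)^{-4}<500$, and so
$$
H(x_0+s)\ge-1.361\cdot10^{-9}-2\cdot10^{-5}|s|+13s^2\qquad(x_0+s\in J).
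$$
It follows that $H>0$ at the endpoints of $J$, and that
$H>-1.37\cdot10^{-9}>-.103\,x^{45}$ on $J$.

\begin{lemma}\label{lem-unique}
If $g\in V$ vanishes at $z=(\gam,\lam)\in J^2$, where $\gam<\lam$, then
$\Bk(z)\subset V$.
\end{lemma}

\noindent{\em Proof.} All estimates below are for $x\in[\gam,\lam]$. Let
$g_n$ be the coefficients of $g$. For $\sigma=\pm1$ put
$$
u_j^\sigma(x)=\sum_{n\ge1}(1-\sigma g_{j+n})x^n,\qquad
v_j^\sigma(x)=x\,(u_j^\sigma)'(x).
$$
Then $g=H+x^{45}u_{45}^-$. As $u_{45}^-$ is nondecreasing and $g(\lam)=0$, we
have $0\le u_{45}^-<.103$. Hence
$$
0\le v_{45}^-\le10u_{45}^-+2\sum_{n>10}(n-10)x^n
=10u_{45}^-+\frac{2x^{11}}{(1-x)^2}<1.25.
$$
We insert these bounds and $x\in J$ into the identities
$$
u_j^++u_j^-=\frac{2x}{1-x}\,,\qquad
v_j^++v_j^-=\frac{2x}{(1-x)^2}
$$
at $j=45$, and then into the recursions
$$
u_{j-1}^\sigma=x(1-\sigma g_j+u_j^\sigma),\qquad
v_{j-1}^\sigma=u_{j-1}^\sigma+xv_j^\sigma .
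$$
This gives
\begin{equation}\label{eq-mass}
u_j^+<1\quad(4\le j\le29),\qquad u_j^-<1\quad(34\le j\le45),
\end{equation}
together with the following tables, rounded outward.

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$j$ & 1 & 2 & 3 & 5 & 8 & 11 & 15 & 19 & 22\\ \hline
$u_j^+\ge$ & 2.51 & 1.75 & .63 & .41 & .37 & .25 & .26 & .31 & .04\\ \hline
$u_j^+\le$ & 2.52 & 1.76 & .64 & .42 & .38 & .26 & .27 & .32 & .05\\ \hline
$v_j^+\le$ & 4.59 & 3.11 & 2.02 & 1.68 & 1.50 & 1.27 & 1.28 & 1.12 & .61\\
\hline
\end{tabular}

\smallskip

\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$j$ & 30 & 31 & 32 & 33 & 36 & 40 & 45\\ \hline
$u_j^-\ge$ & 2.93 & 2.39 & 1.58 & .36 & .22 & .13 & 0\\ \hline
$u_j^-\le$ & 2.94 & 2.40 & 1.59 & .37 & .23 & .15 & .11\\ \hline
$v_j^-\le$ & 5.68 & 4.10 & 2.54 & 1.43 & 1.10 & .91 & 1.25\\ \hline
\end{tabular}
\end{center}

\medskip

Suppose that $f\in\Bk(z)$ first differs from $g$ at an index $j\le45$. Let
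the difference of the coefficients there be $\sigma d$, with $\sigma=\pm1$
and $d\in\{1,2\}$. Write $u=u_j^\sigma$ and $v=v_j^\sigma$. Then
$$
f-g=\sigma x^j(d+u-w),\qquad w=\sum_{n\ge1}c_nx^n,\quad c_n\in\{0,1,2\},
$$
so $w=d+u$ at $\gam$ and at $\lam$. Since $w\le2x/(1-x)$, we get
$u_j^{-\sigma}(\gam)\ge1$. Also $g_j\ne\sigma$. By (\ref{eq-mass}), these two
conditions leave only the pairs $(j,\sigma)$ listed in the tables.

For each $k$, Rolle's theorem applied to $(d+u-w)/x^k$ gives
$x\in(\gam,\lam)$ with
\begin{equation}\label{eq-rolle}
v-ku=kd+\sum_{n\ge1}(n-k)c_nx^n\ \ge\ kd-\sum_{n<k}(k-n)c_nx^n .
\end{equation}
Take $k=2$. In every column $v-2u<1.3$, which forces $d=1$ and $c_1=2$. Then
(\ref{eq-rolle}) gives $v-2u>0$, ruling out $j=1,2,30,31,32$. Moreover,
$$
0\le\sum_{n\ge2}c_n\gam^n=1+u(\gam)-2\gam<u(\gam)-.33,
$$
which rules out $j=11,15,19,22,36,40,45$.

If $j=3$, the last sum is less than $.31<\gam^2$, so $c_2=0$. With $k=3$ we
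get $v-3u\ge3-4x>.32$, while the table gives $v-3u\le.13$.

If $j=5,8$ or $33$, the sum is less than $.09<\gam^5$, so
$c_2=\ldots=c_5=0$. With $k=6$ we get $v-6u\ge6-10x\ge-.685$, while the
tables give $v-6u\le-.72$. No case remains. \qed

\medskip

\noindent{\em Proof of Proposition~\ref{prop-island}.}
Let $\Kk$ be the set of points of $\Nk_+\cap J^2$ at which some $g\in V$
vanishes. It is nonempty, since $H$ has a zero in $J$ on each side of $x_0$.
It is closed in $\Nk_+$ by (\ref{eq-comp}). It lies in the interior of $J^2$,
because $g\ge H>0$ at the endpoints of $J$. Since $V$ is open,
Lemma~\ref{lem-unique} and (\ref{eq-comp}) now show that $\Kk$ is open in
$\Nk_+$. Thus $\Kk$ is a union of components of $\Nk_+$.

Clearly $\Kk$ misses $\Nk_t$. To see that it misses $\Nktil_+$, we use the
estimate of \cite{BBBP}. If $f\in\Bk$ had three zeros in $(0,.6685]$, then
Jensen's formula and Parseval's identity on the circle of radius
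$r=\sqrt3/2$ would give
$$
2.17<\Bigl(\frac{r}{.6685}\Bigr)^3\le
\Bigl(\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^2\,dt\Bigr)^{1/2}
\le(1-r^2)^{-1/2}=2,
$$
which is impossible. \qed

\end{document}
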